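\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{Normal truncated Fourier operators and measures with many spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform truncated to a set $E\subset\R$ is a normal operator if $E=-E$. In 2009 Katsnelson and Machluf asked whether the converse holds, and proved it when $E\setminus(-E)$ lies in a half-line. We show that it is false: a counterexample is the set where $\sin x$ and $\sin\pi x$ are both positive. Our first main theorem finds all counterexamples for which $E\setminus(-E)$ is a union of intervals with boundedly many endpoints per unit length. They form two families, one periodic and one quasiperiodic with exactly two basic frequencies. Within this class the converse is therefore true for sets of finite measure.

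The proof rests on a second theorem: a translation bounded measure with integer masses is a finite sum of periodic measures as soon as its spectrum has gaps of a fixed length along a set of positive upper Banach density. A third theorem decides normality for all measurable periodic sets in terms of cyclotomic polynomials.
\end{abstract}

\section{Background}

\subsection{The truncated Fourier operator}
Let $\F$ be the unitary Fourier transform on $L^2(\R)$, and let $E\subset\R$ be a measurable set of positive measure. Its truncation to $E$ is the operator on $L^2(E)$ given by
\[
(\F_Ef)(t)=\frac1{\sqrt{2\pi}}\int_E e^{itx}f(x)\,dx,\qquad t\in E.
\]
When $E$ is an interval centered at the origin, Slepian and Pollak \cite{SP} diagonalized $\F_E$ in the orthogonal basis of prolate spheroidal wave functions. For a half-line, on the other hand, Katsnelson \cite{K} showed that $\F_E$ is not even similar to a normal operator.

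Katsnelson and Machluf \cite{KM} began the study of general $E$. Call $E$ \textbf{symmetric} if $E=-E$. Here and below, sets are identified when they differ by a null set. They observed that $\F_E$ is normal for every symmetric $E$, and asked \cite[Question 1.1]{KM}:
\begin{quote}
\emph{If $\F_E$ is normal, must $E$ be symmetric?}
\end{quote}
Using the uniqueness theorem for Hardy spaces, they proved that it must be if $E\setminus(-E)$ is bounded from above or from below. We know of no later work on the question.

\subsection{Periodic cutoffs in position and momentum}
Periodic functions of position and of momentum satisfy exact commutation relations when the product of their periods is a rational multiple of $2\pi$. These are the modular variables of Aharonov, Pendleton and Petersen \cite{APP}. Tasca, S\'anchez, Walborn and Rudnicki \cite{TSWR} sorted position and momentum periodically into $s$ bins. They showed that, for suitable periods, a state confined to one position bin gives probability $1/s$ to every momentum bin.

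If both periods equal $\sqrt{2\pi s}$ and $E$ is one bin, this implies $\F_E^*\F_E=\F_E\F_E^*=1/s$. So one periodic family of counterexamples is implicit in \cite{TSWR}, although the connection does not seem to have been noticed. The real problem is to find out what else can occur, and in particular whether a counterexample can be nonperiodic or have finite measure.

\subsection{Spectral gaps and periodicity}
We write $\widehat u(\xi)=\int u(x)e^{-i\xi x}dx$. The \textbf{spectrum} $\spec u$ of a tempered distribution $u$ is the support of $\widehat u$; it is symmetric when $u$ is real.

Gaps in the spectrum often force periodicity. By a theorem of Szeg\H o and Helson, a two-sided sequence with finitely many values is periodic if its spectrum is not the whole circle \cite{H,BSW}. Iosevich and Kolountzakis \cite{IK} proved an analogue for point sets of finite local complexity. Other results dispense with finite complexity but require a sparse discrete spectrum. Among them are the theorems of Meyer \cite{M} and Kolountzakis and Lagarias \cite{KL}, which use Cohen's idempotent theorem, and that of Lev and Olevskii \cite{LO}.

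A single gap is not enough. Kargaev \cite{Ka} constructed a union of intervals of finite total length whose indicator function has a spectral gap, and Kolountzakis and Lev \cite{KLev} used his method to build nonperiodic tilings. Discreteness of the spectrum is not enough either, as the crystalline measures of Kurasov and Sarnak \cite{KS} show. Our problem leads to a situation covered by none of these results. The spectrum has many gaps, but nothing is known about it between the gaps, and the local complexity may be infinite.

\section{Normal truncations and difference sets}

\subsection{The odd part of a set}
Throughout the paper,
\[
A=E\setminus(-E),\qquad g=\chi_E-\chi_{-E}=\chi_A-\chi_{-A},\qquad D(E)=\{t\in\R:\ |E\cap(E+t)|>0\}.
\]
The set $D(E)$ is open and symmetric, and it contains $0$. Normality says that translation by any frequency of $g$ moves $E$ off itself.

\begin{lem}\label{crit}
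The operator $\F_E$ is normal if and only if $\spec g\cap D(E)=\emptyset$.
\end{lem}

\begin{proof}
As in \cite[Lemma 1.2]{KM}, for $f\in L^2(E)$ we have
\[
\|\F_Ef\|^2-\|\F_E^*f\|^2=\int g\,\phi_f,\qquad \phi_f=|\F f|^2\in L^1(\R).
\]
Moreover $\widehat{\phi_f}(t)=\int f(x+t)\overline{f(x)}\,dx$.

Suppose that $\F_E$ is normal and $t\in D(E)$. Take $f=\chi_K$, where $K\subset E$ is bounded and $|K\cap(K+t)|>0$. Multiplying $f$ by $e^{iyx}$ translates $\phi_f$, so $g$ annihilates all translates of $\phi_f$. Since $\widehat{\phi_f}(\pm t)\ne0$, Wiener's theorem \cite[Theorem 9.3]{R} gives $t\notin\spec g$.

Conversely, suppose that $\spec g\cap D(E)=\emptyset$. Let $f$ be supported on a compact set $K\subset E$ of density points of $E$; such $f$ are dense in $L^2(E)$. Then $\widehat{\phi_f}$ is supported on the compact set $K-K\subset D(E)$. Hence $\phi_f=\phi_f*\psi$ for a Schwartz function $\psi$ with compact spectrum in $D(E)$. As $g$ annihilates all translates of $\psi$, we get $\int g\,\phi_f=0$.
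\end{proof}

\begin{ex}\label{sines}
For $\alpha>0$ let
\[
E=\{x:\ \sin\alpha x>0\ \text{ and }\ \sin(\pi x/\alpha)>0\}.
\]
Then $g=\frac12\operatorname{sgn}\sin\alpha x+\frac12\operatorname{sgn}\sin(\pi x/\alpha)$, so $\spec g$ consists of odd multiples of $\alpha$ and of $\pi/\alpha$. Translation by an odd multiple of $\alpha$ changes the sign of the second sine. Translation by an odd multiple of $\pi/\alpha$ changes the sign of the first. By Lemma \ref{crit}, $\F_E$ is normal.

If $\alpha^2/\pi$ is irrational, for instance if $\alpha=1$, then $E$ has density $1/4$, is not periodic, and is \emph{disjoint} from $-E$. The answer to the question of Katsnelson and Machluf is therefore negative.
\end{ex}

\subsection{First main theorem -- periodic vs quasiperiodic sets}
\begin{de}
A set is \textbf{tame} if it is a union of open intervals and the number of their endpoints in $[t,t+1]$ is bounded independently of $t$.
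\end{de}

No lower bound is imposed on the lengths of the intervals or of the spaces between them. Thus a tame set may have finite measure and be unbounded in both directions. We call $p$ an \textbf{antiperiod} of a function $v$ if $v(x+p)=-v(x)$ almost everywhere.

\begin{thm}\label{main}
Let $E\subset\R$ be measurable and not symmetric, and suppose that $A=E\setminus(-E)$ is tame. Then $\F_E$ is normal if and only if one of the following holds.
\begin{enumerate}
\item[\rm(I)] The set $A$ has a period $P$ such that $P^2/2\pi$ is a positive integer, and $|E\cap(E+2\pi k/P)|=0$ for every $k\in\Z$ with $\int_0^Pg(x)e^{-2\pi ikx/P}dx\neq0$.
\item[\rm(II)] $E=\{x: v_1(x)=v_2(x)=1\}$, where $v_1,v_2$ are odd step functions with values $\pm1$ that have antiperiods $p_1,p_2>0$ with $p_1/p_2\notin\Q$, and
\[
\text{either }\ \frac{\pi}{p_1p_2}\ \text{ is an odd integer,}\qquad\text{or }\ \frac{\pi}{p_1^2}\ \text{ and }\ \frac{\pi}{p_2^2}\ \text{ are both odd integers.}
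\]
\end{enumerate}
\end{thm}

Nothing is assumed about the symmetric part $E\cap(-E)$; in case (II) it is forced to be null. The nonperiodic sets of Example \ref{sines} realize the first alternative in (II). The set where $\sin(\sqrt\pi\,x)$ and $\sin(\sqrt{3\pi}\,x)$ are both positive realizes the second.

\begin{cor}\label{finite}
Suppose that $E\setminus(-E)$ is tame and that $\F_E$ is compact, which is the case if $|E|<\infty$. Then $\F_E$ is normal if and only if $E$ is symmetric.
\end{cor}

\begin{proof}
In cases (I) and (II) the set $E$ contains infinitely many disjoint intervals $I_n$ of equal length; for (II) this follows from Kronecker's theorem. The function $|\F\chi_{I_n}|$ is independent of $n$ and positive almost everywhere. So $\|\F_E\chi_{I_n}\|$ is a positive constant while $\chi_{I_n}\to0$ weakly, and $\F_E$ is not compact.
\end{proof}

We will prove Theorem \ref{main} by studying the measure $g'$, whose atoms lie at endpoints of $A$ and $-A$. By Lemma \ref{crit}, every atom produces a gap in the spectrum of this same measure. The next section shows that so many gaps leave very little freedom.

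\section{Measures with many spectral gaps}

\subsection{Second main theorem -- gaps force periodicity}
By an \textbf{integer measure} we mean a function $\nu:\R\to\Z$ such that
\[
\|\nu\|:=\sup_t\sum_{t\le x<t+1}|\nu(x)|<\infty .
\]
We identify it with $\sum_x\nu(x)\delta_x$ and call the points where $\nu\neq0$ its atoms. For each Schwartz function $\phi$ there is a constant $C_\phi$ with $\sum_x|\nu(x)\phi(x)|\le C_\phi\|\nu\|$. Let $\cS_a$ be the space of Schwartz functions with spectrum in $[-a,a]$.

A measurable set $\Omega$ has positive upper Banach density if there are $\delta>0$ and intervals $J_n$ with $|J_n|\to\infty$ and $|\Omega\cap J_n|\ge\delta|J_n|$.

\begin{thm}\label{gaps}
An integer measure $\mu$ is a finite sum of periodic integer measures if and only if, for some $a>0$, the set
\[
\Omega=\{\xi\in\R:\ [\xi-a,\xi+a]\cap\spec\mu=\emptyset\}
\]
has positive upper Banach density.
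\end{thm}

\subsection{Proof of Theorem \ref{gaps}}
A finite sum of periodic measures has its spectrum in a finite union of lattices, so the condition is necessary. Assume that it holds, with $\delta$ and $J_n$ as above.

\step{1} We average the gaps into one linear relation that survives pointwise limits. Put
\[
k_n(x)=\frac1{|\Omega\cap J_n|}\int_{\Omega\cap J_n}e^{i\xi x}\,d\xi ,
\]
and let $k$ be the pointwise limit of $k_n$ along a free ultrafilter. Then $k(0)=1$ and $|k|\le1$. For distinct $x_1,\dots,x_m$ and any scalars $c_j$,
\[
\Big|\sum_j c_jk_n(x_j)\Big|^2\le\frac1{\delta|J_n|}\int_{J_n}\Big|\sum_j c_je^{i\xi x_j}\Big|^2d\xi\ \longrightarrow\ \frac1\delta\sum_j|c_j|^2 .
\]
Hence $\sum_{x\in\R}|k(x)|^2\le1/\delta$. In particular, \emph{the set $\{|k|\ge\varepsilon\}$ is finite for every $\varepsilon>0$.}

If $\xi\in\Omega$, $\phi\in\cS_a$ and $y\in\R$, then $\sum_x\mu(y+x)\phi(x)e^{i\xi x}=0$. The sum converges absolutely, so we may average over $\xi$ and pass to the limit. Thus $\nu=\mu$ satisfies
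\begin{equation}\label{rel}
\sum_x\nu(y+x)\,\phi(x)\,k(x)=0\qquad\text{for all }y\in\R,\ \phi\in\cS_a .
\end{equation}

Let $\M$ be the set of all integer measures satisfying \eqref{rel}. It is a translation invariant additive group. Put $\M_C=\{\nu\in\M:\|\nu\|\le C\}$. For $\nu\in\M_C$, the terms of \eqref{rel} outside the finite set $\{|k|\ge\varepsilon\}$ contribute at most $\varepsilon C_\phi C$. Therefore $\M_C$ is closed under pointwise limits of sequences. Also, every sequence in $\M_C$ has a pointwise convergent subsequence, because its members are uniformly bounded and supported on a common countable set.

We will show that every element of $\M$ is a finite sum of periodic integer measures.

\step{2} \emph{For each $C$ there is $R(C)$ such that every nonzero $\nu\in\M_C$ has an atom in every open interval of length $R(C)$.}

If not, there are nonzero $\nu_n\in\M_C$ vanishing on intervals of length $n$. Translate so that an atom adjacent to the empty interval is at $0$. Along a subsequence the empty interval is always on the same side, say on the left, and $\nu_n$ converges pointwise to some $\nu\in\M_C$. Then $\nu(0)\neq0$ and $\nu=0$ on $(-\infty,0)$.

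Choose $\rho\in\cS_{a/2}$ with $\rho(0)=1$. The function
\[
H(\zeta)=\sum_{x\ge0}\nu(x)\rho(x)k(x)e^{i\zeta x}
\]
is holomorphic in the upper half-plane and continuous up to the boundary. By \eqref{rel} it vanishes on $[-a/2,a/2]$, so it vanishes identically. But $H(i\tau)\to\nu(0)$ as $\tau\to+\infty$, a contradiction. If the empty intervals are on the right, use the lower half-plane.

\step{3} Fix $C$, put $R=R(2C)$, and let $0\neq\nu\in\M_C$. Suppose first that \emph{only finitely many numbers in $[0,R]$ are differences of atoms of $\nu$.} Then we can use the pigeonhole argument of \cite{IK}.

As $x$ runs over the infinitely many atoms of $\nu$, the restriction of $\nu(x+\cdot)$ to $[0,R]$ has only finitely many possibilities. So for some atoms $x\ne x'$ the measure $\nu(x+\cdot)-\nu(x'+\cdot)\in\M_{2C}$ vanishes on $[0,R]$. By Step 2 it is zero, and $\nu$ is periodic.

\step{4} In the remaining case we split $\nu$, by a discrete version of the profile decomposition used in concentration compactness. There are atoms $x_n<x_n'\le x_n+R$ such that the differences $x_n'-x_n$ are pairwise distinct. Put $\nu_n=\nu(x_n+\cdot)$, and list its atoms in increasing order as $t_n(j)$, $j\in\Z$, with $t_n(0)=0$. By Step 2 and the bound on $\|\nu\|$,
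\begin{equation}\label{index}
|j|/C-1\le|t_n(j)|\le R|j| .
\end{equation}
After passing to a diagonal subsequence we may assume the following:
\begin{itemize}
\item each mass $\nu_n(t_n(j))$ is eventually constant in $n$;
\item each difference $t_n(i)-t_n(j)$ either is eventually constant or takes every value only finitely often;
\item $x_n'-x_n=t_n(j_0)$ for a fixed $j_0$.
\end{itemize}
Write $i\sim j$ if $t_n(i)-t_n(j)$ is eventually constant. This is an equivalence relation on $\Z$, and it has at least two classes since $j_0\not\sim0$.

For each class $c$ fix $j_c\in c$ and put $y_{c,n}=t_n(j_c)$. This sequence is bounded in $n$. By \eqref{index}, only finitely many indices $j$ can ever have $t_n(j)$ in a given bounded set. Consequently $\nu_n(y_{c,n}+\cdot)$ converges pointwise to a nonzero $\nu^c\in\M_C$, whose atoms correspond to the indices in $c$.

For the same reason, given a bounded interval $J$ and finitely many classes, the following holds for all large $n$. The measures $\nu^c(\cdot-y_{c,n})$ have disjoint sets of atoms in $J$, and each agrees with $\nu_n$ at its own atoms in $J$. Each has an atom in $(0,R)$ by Step 2, so the number $r$ of classes is finite. Hence, for every bounded $J$ and all large $n$,
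\begin{equation}\label{split}
\nu_n=\sum_c\nu^c(\cdot-y_{c,n})\qquad\text{on }J .
\end{equation}
The difference of the two sides lies in $\M_{(r+1)C}$. Taking $|J|>R((r+1)C)$ and applying Step 2, we see that \eqref{split} holds \emph{on all of $\R$}. Thus $\nu$ is a finite sum of translates of the $\nu^c$.

\step{5} Let $d(\nu)\le C$ be the upper limit, as $L\to\infty$, of $L^{-1}$ times the largest number of atoms of $\nu$ in an interval of length $L$. Let $c\neq c'$ be two classes and let $I$ be an interval of length $L$. For large $n$, the atoms of $\nu_n$ in $I+y_{c,n}$ include the translates of all atoms of $\nu^c$ in $I$. By Step 2 they also include at least $\lfloor L/R\rfloor$ others that come from $\nu^{c'}$. Therefore
\[
d(\nu^c)\le d(\nu)-1/R .
\]
All the $\nu^c$ lie in the same set $\M_C$, so $R$ is unchanged when we repeat the argument for them. Induction on $\lfloor R\,d(\nu)\rfloor$ completes the proof. \qed

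\begin{rem}
Pointwise convergence in Step 4 remembers only those distances that recur exactly. It separates the two ends of an interval whose length tends to zero, whereas weak convergence would cancel them. This is why the argument applies to sets of finite measure.
\end{rem}

\section{From periodic measures to normal operators}

\subsection{Sufficiency in Theorem \ref{main}}
Case (I) follows at once from Lemma \ref{crit}. In case (II) we have $g=\frac12(v_1+v_2)$, and $\spec v_i$ consists of odd multiples of $\pi/p_i$. These are odd multiples of $p_{3-i}$ in the first alternative, and of $p_i$ in the second. So every point of $\spec g$ is an antiperiod of $v_1$ or of $v_2$, and lies outside $D(E)$.

\subsection{Necessity in Theorem \ref{main}}
Let $\F_E$ be normal. Since $A$ is tame and $g$ is odd and nonzero, $\mu=g'$ is a nonzero integer measure. Its atoms lie in $\overline A\cup(-\overline A)$. By Lemma \ref{crit}, its spectrum is disjoint from $D(E)$.

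\step{1} \emph{The atoms of $\mu$ have positive upper density.}

This is a classical consequence of the gap at the origin; we include a proof. Choose $b>0$ with $[-2b,2b]\subset D(E)$. For this step only, translate $\mu$ so that $\mu(0)\ne0$. List the other atoms $\lambda_1,\lambda_2,\dots$ by increasing modulus. Then $|\lambda_j|\ge cj$ for some $c>0$.

Let $n$ be the number of $\lambda_j$ in $[-T,T]$, and suppose that $n=o(T)$ as $T\to\infty$. Fix $\rho\in\cS_b$ with $\rho(0)=1$, put $m=\lfloor bT/e\rfloor$, and define
\[
\phi(x)=\rho(x)\Big(\frac{\sin(bx/m)}{bx/m}\Big)^m\prod_{j\le n}\Big(1-\frac x{\lambda_j}\Big).
\]
For large $T$ we have $m\ge n$, so $\phi\in\cS_{2b}$ and $\sum_x\mu(x)\phi(x)=0$. For $|x|\ge T$,
\[
|\phi(x)|\le|\rho(x)|\Big(\frac T{e|x|}\Big)^m\Big(\frac{|x|}T\Big)^n\prod_{j\le n}\Big(1+\frac T{cj}\Big)\le e^{-m+o(T)}|\rho(x)| .
\]
Here we used that the product is at most $\big(e(1+T/(cn))\big)^n$. Since $\phi(0)=1$ and $\phi$ vanishes at the other atoms in $[-T,T]$, letting $T\to\infty$ gives $\mu(0)=0$, a contradiction.

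\step{2} \emph{The function $g$ is a finite sum of periodic functions.}

Choose an interval $I=(\beta-2a,\beta+2a)\subset A$. If $x\in\overline A$, then $x-I\subset D(E)$. Since $D(E)$ is symmetric, $x+I\subset D(E)$ whenever $x\in-\overline A$. So for each atom $x$ of $\mu$, the set $\Omega$ of Theorem \ref{gaps} contains an interval of length $2a$ centered at $x-\beta$ or at $x+\beta$. These intervals have bounded overlap. By Step 1, $\Omega$ has positive upper density.

Apply Theorem \ref{gaps}, and combine the summands with commensurable periods. We get $\mu=\nu_1+\dots+\nu_r$, where the $\nu_i$ are nonzero periodic integer measures with pairwise incommensurable periods $P_i$.

Let $g_i$ be the $P_i$-periodic function of mean zero for which $g_i'-\nu_i$ is constant. It has integer jumps, and the same constant slope on all intervals between them. The function $g-\sum g_i$ is bounded, has constant derivative and has mean zero. Hence
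\[
g=g_1+\dots+g_r .
\]
The sets $\spec g_i$ are pairwise disjoint. So $\spec g$ is their union, and each $g_i$ is odd.

\step{3} \emph{The spectra contain progressions.}

For an integer $l\neq0$, the point $2\pi l/P_i$ belongs to $\spec g_i$ exactly when
\[
\sum_{0\le x<P_i}\nu_i(x)e^{-2\pi ilx/P_i}\neq0 .
\]
As a function of $l$, the left side is a nonzero linear recurrence sequence. By the Skolem--Mahler--Lech theorem \cite{L}, there is a modulus $s_i$ such that on each residue class modulo $s_i$ it either vanishes identically or has finitely many zeros. Put $\tau_i=2\pi s_i/P_i$. Then $\spec g_i\neq\emptyset$, and
\begin{equation}\label{prog}
\text{if }\xi\in\spec g_i,\text{ then all but finitely many points of }\xi+\tau_i\Z\text{ lie in }\spec g_i .
\end{equation}

Suppose that $r=1$. Then $A=\{g=1\}$ has period $P_1$, so $D(E)\supset P_1\Z+(-\varepsilon,\varepsilon)$ for some $\varepsilon>0$. The progression in \eqref{prog} therefore cannot be dense modulo $P_1$, which gives $P_1^2/2\pi\in\Q$. A suitable multiple $P$ of $P_1$ has $P^2/2\pi\in\Z$, and Lemma \ref{crit} yields (I).

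From now on let $r\ge2$.

\step{4} \emph{Each $\spec g_i$ consists of antiperiods of a square wave $u_i$.}

Let $X$ be the closure of the image of the diagonal map
\[
\iota:\R\longrightarrow\prod_{i}\R/P_i\Z\ \times\ \prod_i\R/\tau_i\Z .
\]
It is a torus. We give it the Haar probability measure and denote its coordinates by $x_i$ and $y_i$. By Kronecker's theorem, two coordinates with incommensurable periods are independent.

Put $G=\sum_i g_i(x_i)$, and let $N$ be the finite union of the hypersurfaces $\{x_i=c\}$, where $c$ is an atom of $\nu_i$. On $X\setminus N$ the function $G$ is continuous, and on a dense subset it takes values in $\{0,\pm1\}$. Hence it is constant on each of the finitely many components of $X\setminus N$.

Let $\cA$ be the union of the components where $G=1$. Then $\iota^{-1}(\cA)$ agrees with $A$ up to a discrete set, and $W_i=y_i(\cA)$ is a finite union of open arcs. We claim that
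\begin{equation}\label{off}
W_i\cap(W_i+\xi)=\emptyset\qquad\text{for all }\xi\in\spec g_i .
\end{equation}
Otherwise there are $z,z'\in\cA$ with $y_i(z'-z)=\xi$. The points $\iota(\xi+n\tau_i)$, $n\in\Z$, are dense in $\{y_i=\xi\}$, even after finitely many values of $n$ are omitted. By \eqref{prog}, some $\xi'\in\spec g$ has $\iota(\xi')$ so close to $z'-z$ that the open set $\cA\cap(\cA+\iota(\xi'))$ is nonempty. Then $\xi'\in D(E)$, contrary to Lemma \ref{crit}. This proves \eqref{off}, and so $W_i$ fills at most half of the circle.

Since $r\ge2$, some $P_l$ is incommensurable with $\tau_i$. Let $c$ be an atom of $\nu_l$. Only finitely many points of $c+P_l\Z$ are atoms of another $\nu_j$. The remaining ones are atoms of $\mu$, so they lie in $\overline A\cup(-\overline A)$, and they are dense modulo $\tau_i$. Hence $\overline{W_i}\cup(-\overline{W_i})$ is the whole circle.

It follows that $W_i$ fills exactly half of the circle. Up to finitely many points, its complement equals $-W_i$, and also equals $W_i+\xi$ for each $\xi\in\spec g_i$. Thus $u_i=\chi_{W_i}-\chi_{-W_i}$ is an odd step function with values $\pm1$. Every point of $\spec g_i$ is an antiperiod of $u_i$, and
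\begin{equation}\label{sign}
G=u_i(y_i)\,|G|\qquad\text{almost everywhere on }X .
\end{equation}

The antiperiods of $u_i$ are the odd multiples of the least positive one, which we call $q_i$. So $\spec g_i\subset q_i(2\Z+1)$, and
\begin{equation}\label{anti}
\pi/q_i\ \text{ is an antiperiod of }g_i .
\end{equation}
In particular the constant slope of $g_i$ equals its own negative, so $g_i$ is a step function.

\step{5} \emph{There are exactly two summands.}

By \eqref{sign}, $\int_XG\,u_i(y_i)=\int_X|G|>0$. So $y_i$ is not independent of every $x_j$, and there is a unique $j=\sigma(i)$ with $P_j/\tau_i\in\Q$. The $\tau_i$ are pairwise incommensurable, so $\sigma$ is a permutation.

Fix $i$ and put $j=\sigma(i)$. The pair $(x_j,y_i)$ carries the same information as a single character of $X$. It is independent of each $x_l$ with $l\neq j$, and of each $y_{i'}$ with $i'\neq i$. Let $\mathbb E$ denote conditional expectation given this pair. Then $\mathbb EG=g_j(x_j)$.

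For $i'\neq i$, identity \eqref{sign} shows that $u_i(y_i)=u_{i'}(y_{i'})$ wherever $G\neq0$. In other words,
\[
|G|\le\tfrac12\big(1+u_i(y_i)\,u_{i'}(y_{i'})\big).
\]
Since $u_{i'}$ has mean zero, we obtain
\[
g_j(x_j)=u_i(y_i)\,\mathbb E|G|,\qquad 0\le\mathbb E|G|\le\tfrac12 .
\]
A nonconstant step function with integer jumps and modulus at most $\frac12$ takes only the values $\pm\frac12$. Hence $2g_{\sigma(i)}=u_i$ for every $i$. The functions $g_j(x_j)$ are pairwise orthogonal, so
\[
\frac r4=\int_XG^2=\int_X|G|\le\frac12 ,
\]
and $r=2$.

Put $v_j=2g_j$ and $p_{\sigma(i)}=q_i$. Then $A=\{v_1=v_2=1\}$, the number $p_j$ is the least positive antiperiod of $v_j$, and $p_1/p_2\notin\Q$. By \eqref{anti}, $\pi/p_{\sigma(i)}$ is an odd multiple of $p_i$. The two permutations $\sigma$ of $\{1,2\}$ give the two alternatives in (II).

\step{6} \emph{The symmetric part is null.}

On $E\cap(-E)$ we have $v_1=-v_2$. Suppose that this set has positive measure. It is symmetric and the $v_j$ are odd, so it has a density point $x$ near which $v_1=1$ and $v_2=-1$.

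Let $\sigma(i)=2$. Every $\xi\in\spec g_i$ is an antiperiod of $u_i=v_2$. The number $\tau_i$ is commensurable with $p_2$, and hence not with $p_1$. By \eqref{prog}, $\spec g_i$ is dense modulo $2p_1$. So we can choose $\xi\in\spec g_i$ such that $v_1=1$ near $x+\xi$. A neighborhood of $x+\xi$ then lies in $A$, which gives $\xi\in D(E)$, a contradiction. Therefore $E=A$. \qed

\section{Periodic sets}

\subsection{Third main theorem -- the cyclotomic picture}
For periodic $E$ no tameness is needed, and the condition in (I) takes an arithmetic form. Suppose that $E$ has period $P$ with $P^2=2\pi s$ for a positive integer $s$. Put $h=2\pi/P=P/s$ and
\[
E_x=\{n\in\Z/s\Z:\ x+nh\in E\},\qquad g_x(z)=\sum_{n=0}^{s-1}g(x+nh)z^n\in\Z[z].
\]
Let $\mathcal O$ be the set of orders of those $j\in\Z/s\Z$ that belong to $E_x-E_x$ for a set of $x$ of positive measure. Write $\Phi_d$ for the $d$-th cyclotomic polynomial.

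\begin{thm}\label{per}
Let $E$ be measurable, periodic and not symmetric. Then $\F_E$ is normal if and only if $E$ has a period $P$ with $P^2/2\pi$ a positive integer, and $\Phi_d$ divides $g_x$ for all $d\in\mathcal O$ and almost all $x$. Any such period may be used.
\end{thm}

\begin{proof}
Let $P$ be a period and put $h=2\pi/P$. Then $D(E)$ is $P$-periodic and contains $P\Z+(-\varepsilon,\varepsilon)$ for some $\varepsilon>0$.

Suppose that $\F_E$ is normal. If $w(\xi)=\sum w_ne^{inh\xi}$ is smooth and supported in $P\Z+(-\varepsilon,\varepsilon)$, then Lemma \ref{crit} gives $\sum w_ng(x+nh)=0$ for almost all $x$. Let $w$ run over a countable dense family. We find that, for almost all $x$, the spectrum of the sequence $n\mapsto g(x+nh)$ omits an arc. By the Szeg\H o--Helson theorem, this sequence is periodic.

If $h/P$ were irrational, the ergodic theorem would show that, for almost all $x$ and all $m\ge1$, the averages of $g$ along $x+mh\Z$ tend to the mean of $g$, which is $0$. Periodicity would then force $g=0$. So $P^2/2\pi$ is rational, and we can make it an integer $s$ by replacing $P$ with a multiple.

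Now let $P$ be any period with $P^2=2\pi s$, and write $g=\sum c_ke^{ikhx}$. We have $kh\in D(E)$ exactly when the class of $k$ modulo $s$ lies in $E_x-E_x$ for a set of $x$ of positive measure. Since $h^2=2\pi/s$,
\[
g_x(e^{-2\pi ij/s})=s\sum_{k\equiv j\ (\mathrm{mod}\ s)}c_ke^{ikhx}.
\]
By Lemma \ref{crit}, normality means that this vanishes almost everywhere for each such class $j$. An integer polynomial vanishes at a root of unity of order $d$ exactly when it is divisible by $\Phi_d$.
\end{proof}

\begin{ex}
Suppose that $\#E_x=\#E_{-x}\le1$ for almost all $x$. Then $\mathcal O=\{1\}$ and $g_x(1)=\#E_x-\#E_{-x}=0$, so $\F_E$ is normal. The bins $E=(0,h)+P\Z$ of \cite{TSWR} are of this kind. So is any measurable choice of one point from each coset of $h\Z$ in $\R/P\Z$, and such a set need not be tame.

If $s$ is prime, there are no other nonsymmetric solutions of period $P$. Indeed, always $1\in\mathcal O$. If also $s\in\mathcal O$, then $z^s-1$ divides $g_x$, so $g=0$.
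\end{ex}

\section{Concluding remarks}
Normality of $\F_E$ does not imply that $E$ is symmetric, nor that its asymmetric part is periodic. When that part is tame, Theorem \ref{main} shows that the only nonperiodic exceptions are intersections of two square waves whose periods satisfy an arithmetic relation.

We have not classified the normal truncations for arbitrary measurable sets. In particular, we do not know whether Corollary \ref{finite} remains true without tameness. That hypothesis is what makes $g'$ an integer measure, and a general set of finite measure would need a substitute for Theorem \ref{gaps}.

\end{document}
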